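\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\W}{\mathcal W}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\tM}{\widetilde M}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\title[Modules over $\W_n$ with a finite multiplicity]{Irreducible modules over Witt algebras $\W_n$ with a finite multiplicity}
\author{Claude}
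\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every irreducible module over the Witt algebra $\W_n$ has multiplicities with respect to the Cartan subalgebra $\h$. For a weight module these are the dimensions of the weight spaces, and for a $U(\h)$-torsion-free module the only one is the rank. In this paper we classify all irreducible $\W_n$-modules, weight or not, for which at least one multiplicity is finite and nonzero. They are exactly the irreducible quotients of modules parabolically induced from modules of tensor type, which are built from modules over Weyl algebras. We also show that an irreducible module with a finite, possibly zero, multiplicity is of tensor type or is supported on a half-space. In particular, every irreducible weight $\W_n$-module is dense, punctured or cut, and every mixed one is cut. This proves a conjecture of Mazorchuk and Zhao.
\end{abstract}

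\vskip 5pt \noindent {\em 2020 Math. Subj. Class.:} 17B10, 17B65, 17B66, 17B68

\section{Introduction}

The irreducible weight modules over the Virasoro algebra with all weight spaces finite-dimensional were determined by O.~Mathieu \cite{M} in 1992. Later Mazorchuk and Zhao \cite{MZ1} found that a single weight space decides the matter: if one weight space $V_\lambda$ of an irreducible weight module is infinite-dimensional, then so is $V_{\lambda+j}$ for every integer $j$.

For the Witt algebras $\W_n$ with $n>1$, the analogue of Mathieu's theorem was conjectured by Eswara Rao \cite{E} and established by Billig and Futorny \cite{BF}. The theorem of \cite{MZ1}, however, fails. There are irreducible \emph{mixed} modules, which have both finite- and infinite-dimensional weight spaces in one coset of the root lattice \cite{HWZ,MZ2}. Mazorchuk and Zhao \cite{MZ2} conjectured that a mixed module is never \emph{dense} (supported on a whole coset) and never \emph{punctured} (supported on $\Z^n\setminus\{0\}$). For $n=2$ they showed that an irreducible weight module which is neither dense nor punctured is supported in a half-space. For general $n$ they needed an extra hypothesis, such as the existence of a generalized highest weight vector.

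Irreducible non-weight $\W_n$-modules were obtained from modules over the Weyl algebra by Tan and Zhao \cite{TZ1}. They singled out two problems for $\W_n$: weight modules with infinite-dimensional weight spaces, and non-weight modules. The modules that are free of rank one over $U(\h)$ were then found in \cite{TZ2}. The irreducible modules that are finitely generated over $U(\h)$ were classified by Guo, Liu, Lu and Zhao \cite{GLLZ}.

Both \cite{BF} and \cite{GLLZ} impose a finiteness condition on the whole module. Our purpose is to treat weight and non-weight modules together, assuming finiteness at one place only. We first fix some notation.

The symbols $\Z_+$ and $\N$ stand for the non-negative and the positive integers, and $(\cdot|\cdot)$ is the standard bilinear form on $\C^n$. The algebra $\W_n=\operatorname{Der}\C[t_1^{\pm1},\dots,t_n^{\pm1}]$ is spanned by the elements $D(u,a)=t^a\partial_u$ with $u\in\C^n$ and $a\in\Z^n$, where $\partial_u=\sum_iu_it_i\frac{\partial}{\partial t_i}$. We have
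$$[D(u,a),D(v,b)]=D\big((u|b)v-(v|a)u,\,a+b\big).$$
Put $\g_a=\{D(u,a):u\in\C^n\}$ and $\h=\g_0$. Taking $u=v$ we see that
\begin{equation}\label{gen}
[\g_a,\g_b]=\g_{a+b}\quad\text{for } a\ne b.
\end{equation}
For a subgroup $G\subset\Z^n$, let $\W_G=\bigoplus_{a\in G}\g_a$ and $\A_G=\bigoplus_{a\in G}\C t^a$. Let $\K_G$ be the algebra of differential operators generated by $\A_G$ and $\h$. We regard $G^\perp=\{f\in\C^n:(f|G)=0\}$ as a subspace of $\h$. It is central in $\W_G$ and in $\K_G$, so it acts by scalars on irreducible modules, by Dixmier's version of Schur's lemma.

We identify $U(\h)$ with the polynomial functions on $\C^n$. Thus $\partial_u$ acts on a weight space $V_\lambda$ by $(u|\lambda)$. The weights of a weight $\W_G$-module are always assumed to lie in one coset of $G$. Such a module is \emph{bounded} if $\sup_\lambda\dim V_\lambda<\infty$.

We now describe the contents. In Section 2 we define the multiplicities of an arbitrary irreducible module and introduce the modules of tensor type. We also define irreducible modules $L(\Gamma,\succ,X)$, where $\succ$ is a total order on $\Z^n/\Gamma$ and $X$ is an irreducible $\W_\Gamma$-module. In Section 3 we prove the conjecture of Mazorchuk and Zhao (Theorem \ref{support}) and classify the irreducible weight modules with a nonzero finite-dimensional weight space (Theorem \ref{weight}). The main new tool is Lemma \ref{key}, which bounds one weight space by another. The hardest case is that of a module with exactly one finite-dimensional weight space (Proposition \ref{nosing}). In Section 4 we remove the weight hypothesis and obtain our main result: \emph{an irreducible $\W_n$-module has a finite nonzero multiplicity if and only if it is isomorphic to some $L(\Gamma,\succ,X)$ with $X$ of tensor type} (Theorem \ref{main}).

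Two earlier classification results enter the proofs. One is the theorem of \cite{MZ1} stated above. The other is the description of the irreducible bounded modules, recalled before Corollary \ref{bounded}.

\section{Modules of tensor type}

In this section and the next, $G\subset\Z^n$ is a subgroup with basis $b_1,\dots,b_m$, and we write $\g=\W_G$ and $\A=\A_G$. Choose $u_1,\dots,u_m\in\C^n$ with $(u_i|b_j)=\delta_{ij}$. For an irreducible subvariety $\xi\subset\C^n$ and a module $M$, let $M_\xi$ be the space of vectors killed by the ideal of $\xi$ in $U(\h)$.

\begin{lemma}\label{mult}
Let $M$ be an irreducible module over $\W_G$ or $\K_G$. There are a subgroup $\Sigma=G\cap\C\Sigma$ and a coset $\xi$ of $\C\Sigma$ in $\C^n$ such that
$$M=\bigoplus_{a\in G/\Sigma}M_{\xi+a},$$
and each $M_{\xi+a}$ is torsion-free over the coordinate ring $\C[\xi+a]$.
\end{lemma}

\begin{proof}
Choose $x\neq0$ in $M$ such that the zero set $\xi$ of its annihilator in $U(\h)$ has the least possible dimension. Replacing $x$ by a nonzero element of $U(\h)x$, we may assume that this annihilator is prime. Let $\Sigma$ be the stabilizer of $\xi$ in $G$. Elements of degree $a$ send $M_\xi$ to $M_{\xi+a}$, so $M=\sum_aM_{\xi+a}$. Each summand is torsion-free by minimality, and hence the sum over $G/\Sigma$ is direct.

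The space $M_\xi$ is irreducible over the part of $U(\g)$, or of $\K_G$, with degrees in $\Sigma$. In that algebra $\Sigma^\perp$ is central, so it acts on $M_\xi$ by scalars. Thus $\xi$ lies in one coset of $\C\Sigma$. Being closed and $\Sigma$-stable, it is the whole coset.
\end{proof}

The varieties $\xi+a$ with $M_{\xi+a}\neq0$ correspond to the associated primes of $M$ over $U(\h)$, so the decomposition is canonical. We call the ranks of the $\C[\xi+a]$-modules $M_{\xi+a}$, $a\in G$, the \emph{multiplicities} of $M$. They may be zero or infinite. The module is a weight module exactly when $\Sigma=0$, and then the multiplicities are the dimensions of the weight spaces. All multiplicities of a $\K_G$-module are equal, and they equal $1$ for an irreducible weight $\K_G$-module.

We say that $M$ is \emph{cut} if there are a nonzero homomorphism $\ell_0:G\to\R$ and $c\in\R$ such that $M_{\xi+a}\ne0$ for $\ell_0(a)<c$ and $M_{\xi+a}=0$ for $\ell_0(a)>c$. (In \cite{MZ2} only the second condition is required.)

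Next we recall the construction of Shen \cite{Sh} in the form used in \cite{GLLZ}. For $a\in\C G$ and $u\in\C^n$, let $E(a,u)\in\gl(\C G)$ be the map $b\mapsto(u|b)a$. Let $P$ be an irreducible $\K_G$-module and $Y$ a finite-dimensional irreducible $\gl(\C G)$-module. Then $T(P,Y)=P\otimes Y$ is a $\g$-module via
$$D(u,a)\mapsto t^a\partial_u\otimes1+t^a\otimes E(a,u).$$
If $G^\perp P=0$, the modules $T^j(P)=T(P,\bigwedge^j\C G)$, $0\le j\le m$, are called \emph{exceptional}. They form a complex of $\g$-modules with differential $d=\sum_i\partial_{u_i}\otimes(b_i\wedge\cdot)$. Writing $\iota_u$ for contraction with $u$, we have Cartan's formula
\begin{equation}\label{cartan}
D(u,a)=d\,t^a\iota_u+t^a\iota_u\,d .
\end{equation}

A $\g$-module is \emph{of tensor type} if it is isomorphic to one of the following, where $P$ has finite multiplicity $r$:
\begin{enumerate}[(T1)]
\item the one-dimensional trivial module;
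\item a non-exceptional module $T(P,Y)$;
\item a module $dT^j(P)$ with $0\le j<m$.
\end{enumerate}
All multiplicities in (T2) equal $r\dim Y$. Over the function field of $\xi+a$, the map $d$ is exterior multiplication by the generic point of $\xi+a$. So all multiplicities in (T3) equal $r\binom{m-1}{j}$, except that the weight $0$ has multiplicity zero. These formulas also hold when $r$ is infinite.

By an \emph{$\A\g$-module} we mean a module over both $\g$ and the associative algebra $\A$ such that $[x,p]=x(p)$ for $x\in\g$ and $p\in\A$. If $X$ is a $\g$-submodule, then $\A X$ and the largest $\A$-submodule of $X$ are both $\A\g$-submodules. This gives the following fact.
\begin{itemize}
\item[$(*)$] Let $Z$ be an irreducible $\A\g$-module and $X$ a nonzero proper $\g$-submodule. If an operator $S$ commutes with $\A$ and $t^cSX\subset X$ for all $c\in G$, then $S=0$.
\end{itemize}
Indeed, $\A SX\subset X$ forces $SX=0$, and $Z=\A X$.

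Following \cite{E,B}, we write $D(u,a)=t^a(\partial_u+R_u(a))$ on an $\A\g$-module. The operators $R_u(a)$ commute with $\K_G$, and direct computation gives
\begin{align}
[R_u(a),R_v(b)]&=(u|b)\big(R_v(a+b)-R_v(b)\big)\notag\\
&\qquad-(v|a)\big(R_u(a+b)-R_u(a)\big),\label{RR}\\
D(u,c-a)D(u,a)&=t^c\big(\partial_u+(u|a)+R_u(c-a)\big)\big(\partial_u+R_u(a)\big).\label{DD}
\end{align}
If $R_u(a)$ is linear in $a$, we may take the part of \eqref{DD} that is quadratic in $a$. In the situation of $(*)$ this yields
\begin{equation}\label{quad}
R_u(a)^2=(u|a)R_u(a).
\end{equation}

For $G=\Z^n$ the next lemma is proved in \cite{TZ1} when $\dim Y=1$, and in \cite{LLZ} in general.

\begin{lemma}\label{irr}
For any irreducible $P$, the modules in {\rm(T2)} and {\rm(T3)} are irreducible.
\end{lemma}

\begin{proof}
The $\A\g$-module $T(P,Y)$ is irreducible, with $R_u(a)=E(a,u)$. Suppose that it is reducible over $\g$. By \eqref{quad} each $E(b_i,u_i)$ is idempotent on $Y$, so $Y$ is an exterior power of $\C G$. Applying $(*)$ to $S=\partial_f$ with $f\in G^\perp$ gives $G^\perp P=0$. So the module is exceptional.

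Let $X$ be a submodule of $dT^j(P)$ and $0\ne x\in X$. Choose $u$ with $\iota_ux\ne0$. By \eqref{cartan} we have $d(\A\iota_ux)\subset X$. So the largest $\A$-submodule of $d^{-1}(X)$ is nonzero, and hence equals $T^j(P)$.
\end{proof}

Let $I$ be the kernel of the multiplication $\A\otimes\A\to\A$, and let $\pi:\g\otimes\g\to U(\g)$ be the product map. Put
$$\Omega_N=\pi\big(I^N(\g\otimes\g)\big).$$
This is a version of the space of differentiators of \cite{BF}. It is graded and $\ad\g$-stable, so $\Omega_NM$ and $\{x\in M:\Omega_Nx=0\}$ are submodules of any module $M$. We call $M$ \emph{polynomial} if $\Omega_NM=0$ for some $N$. This means that all the functions $a\mapsto D(u,c-a)D(v,a)\in\End M$ are polynomials of degree less than $N$. Clearly $\Omega_3T(P,Y)=0$.

The following lemma is a variant of the key identity of \cite{BF}.

\begin{lemma}\label{four}
Let $N\ge2$, $0\ne k\in G$ and $\delta=t^k\otimes1-1\otimes t^k$.
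\begin{enumerate}[\rm(i)]
\item $\Omega_{4N}\subset\Omega_N\Omega_N$.
\item Let $m\ge2$, and let $B\subset G$ be a finite union of cosets of $\Z k$. Suppose that a vector is killed by $\pi(\delta^N(\g_a\otimes\g_b))$ whenever $a,b,a+b\notin B$. Then it is killed by $\pi(\delta^{4N}(\g\otimes\g))$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $F\in\A\otimes\A$, let $F^{ij}\in\A^{\otimes4}$ denote $F$ placed in the slots $i,j$. Take $F_1,\dots,F_4\in I^N$ and $u,v$ with $(u|k)(v|k)\neq0$; such vectors span $\C^n$. Apply the map $x_1\otimes\dots\otimes x_4\mapsto[x_1,x_2][x_3,x_4]$ to
$$\delta^{12}\delta^{34}F_1^{13}F_2^{14}F_3^{23}F_4^{24}\cdot D(u,a_1)\otimes D(u,a_2)\otimes D(v,a_3)\otimes D(v,a_4).$$
The bracket sends $\delta(p\partial_u\otimes q\partial_u)$ to $-2(u|k)t^kpq\,\partial_u$. So the result is
\begin{equation}\label{res}
4(u|k)(v|k)\,\pi\big(F_1F_2F_3F_4\cdot D(u,a_1+a_2+k)\otimes D(v,a_3+a_4+k)\big).
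\end{equation}
On the other hand, $[x_1,x_2][x_3,x_4]$ is a signed sum of the products $x_ix_jx_{i'}x_{j'}$ with $\{i,j\}=\{1,2\}$ and $\{i',j'\}=\{3,4\}$. The bracket kills $I^2(\g\otimes\g)$, so on our tensor each such product may be replaced by $(x_ix_{i'})(x_jx_{j'})$. Expand into monomials all factors other than those in the slots $i,i'$ and $j,j'$. This shows that \eqref{res} lies in $\Omega_N\Omega_N$, which is (i).

For (ii), take all $F_i=\delta^N$. Then each right-hand factor lies in some $\pi(\delta^N(\g_a\otimes\g_b))$ with $a\in a_j+\Z k$ and $b\in a_{j'}+\Z k$. Keep $a_1+a_2$ and $a_3+a_4$ fixed, and put $a_1=sw$, $a_3=2sw$, where $w\in G\setminus\C k$. For large $s\in\N$ we have $a,b,a+b\notin B$, so \eqref{res} kills the vector.
\end{proof}

The proof of the next result uses a dual form of the $\A$-cover of \cite{BF}.

\begin{proposition}\label{poly}
An irreducible polynomial $\g$-module $X$ with a finite, possibly zero, multiplicity is of tensor type.
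\end{proposition}

\begin{proof}
We may assume that $X$ is nontrivial. The $\g$-module $\Hom(\g,X)$ is an $\A\g$-module via $(p\psi)(y)=\psi(py)$. We embed $X$ in it by $x\mapsto\psi_x$, where $\psi_x(y)=yx$. The value of $t^{-a}D(u,a)\psi_x$ at $D(v,c)$ is $D(v,c-a)D(u,a)x$. Hence $R_u(a)$ is a polynomial in $a$ on $\A X$. The $\A\g$-module $\A X$ is cyclic, so it has an irreducible quotient $Z$, and $X$ embeds in $Z$.

Let $R_u^j(a)$, $j\ge1$, be the homogeneous components of $R_u(a)$ on $Z$, and let $\mathfrak l_j$ be the span of all $R^j_u(a)$. By \eqref{RR}, $\mathfrak l=\sum_j\mathfrak l_j$ is a finite-dimensional Lie algebra with $[\mathfrak l_i,\mathfrak l_j]\subset\mathfrak l_{i+j-1}$.

\medskip
{\bf Claim.} The associative algebra generated by $\mathfrak l$ is finite-dimensional.

Suppose first that $X=Z$. Then all multiplicities of $Z$ are finite. An element of $\End_{\K_G}Z$ is determined by the endomorphism it induces on the finite-dimensional $\C(\xi)$-space $\C(\xi)\otimes_{\C[\xi]}Z_\xi$. This endomorphism commutes with the semilinear operators $t^\sigma$, $\sigma\in\Sigma$. Since $\C(\xi)^\Sigma=\C$, such endomorphisms are linearly independent over $\C(\xi)$ as soon as they are so over $\C$. Thus $\End_{\K_G}Z$ is finite-dimensional, and it contains $\mathfrak l$.

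Now suppose that $X\ne Z$. Assume that the largest $s$ with $\mathfrak l_s\neq0$ is at least $2$. The part of degree $2s$ in \eqref{DD} is $\pm t^cR_u^s(a)^2$, so $R_u^s(a)^2=0$ by $(*)$. The abelian ideal $\mathfrak l_s$ therefore has a nonzero common kernel. This kernel is an $\A\g$-submodule, so $\mathfrak l_s=0$, a contradiction. Hence $R_u(a)$ is linear in $a$, and the claim follows from \eqref{quad} and the PBW theorem.

\medskip
By the claim, $Z=P\otimes Y$ with $P$ an irreducible $\K_G$-module and $Y$ a finite-dimensional irreducible $\mathfrak l$-module. Put $\epsilon=\sum_iR^1_{u_i}(b_i)$. By \eqref{RR}, $\ad\epsilon$ multiplies $R_v^j(b)$ by $j-1$ if $v\in\sum_i\C u_i$, and by $j$ if $v\in G^\perp$. The eigenspaces with positive eigenvalues span an ideal of $\mathfrak l$. It acts nilpotently on $Y$, hence by zero. So $R_u(a)$ is bilinear and vanishes for $u\in G^\perp$. By \eqref{RR}, $E(a,u)\mapsto R_u(a)$ is a representation of $\gl(\C G)$, and $Z=T(P,Y)$.

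We finish with Lemma \ref{irr}. If $Z$ is not exceptional, then $X=Z$. Let $Z=T^j(P)$. If $dX\ne0$, then $X\cong dT^j(P)$. If $dX=0$, then $X=\g X\subset dT^{j-1}(P)$ by \eqref{cartan}, and equality holds. In each case the formulas for the multiplicities show that $P$ has finite multiplicity.
\end{proof}

By \cite{M,MP} for $m=1$ and \cite{BF} for $m>1$, every irreducible bounded $\W_m$-module is a subquotient of some $T(P,Y)$ with $P$ a weight module. So it is killed by $\Omega_3$ and is of tensor type. We need this for $\W_G$.

\begin{corollary}\label{bounded}
A bounded $\g$-module $V$ has finite length, and its composition factors are of tensor type.
\end{corollary}

\begin{proof}
We may assume that $m\geq1$. The elements $D(u_i,a)$, $a\in G$, span a copy of $\W_m$, over which $V$ is bounded. Every nontrivial irreducible $\W_m$-subquotient of $V$ has all nonzero points of its coset as weights. Hence $V$ has finite length over $\W_m$. By Lemma \ref{four}(i), it is polynomial over $\W_m$.

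Let $f,f'\in G^\perp$. Take $u\in\sum_i\C u_i$ with $(u|l)\ne0$ for all nonzero $l\in G$; such vectors span $\sum_i\C u_i$. Commuting $D(f,l)$ with $D(u,c-l-a)D(u,a)$, we find that
$$D(f,c-a)D(u,a)+D(u,c-a-l)D(f,a+l)$$
is a polynomial in $a$ of uniformly bounded degree for $l\neq0$. Comparing $l=b_i$ with $l=2b_i$ shows that the same is true of $D(u,c-a)D(f,a)$, and then of $D(f,c-a)D(u,a)$. Commuting with $D(f',l)$ gives it for $D(f',c-a)D(f,a)$. So $V$ is polynomial over $\g$, and Proposition \ref{poly} applies.
\end{proof}

Finally, let $\Gamma\subset G$ be a subgroup and $\succ$ a total order on the group $G/\Gamma$. We compare elements of $G$ through their images. Let $X$ be an irreducible $\W_\Gamma$-module, let $\mathfrak n_+=\bigoplus_{a\succ0}\g_a$ act on it by zero, and induce to $\g$. The eigenspaces of $\Gamma^\perp$ grade the induced module by $G/\Gamma$, with top component $X$. Hence there is a unique irreducible quotient, denoted by
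$$L(\Gamma,\succ,X).$$
It equals $X$ when $\Gamma=G$, and it is trivial when $X$ is. Conversely, suppose that an irreducible $\g$-module $M$ has a nonzero $\Gamma^\perp$-eigenspace $X$ killed by $\mathfrak n_+$. Then the PBW theorem shows that $X$ is irreducible over $\W_\Gamma$ and $M\cong L(\Gamma,\succ,X)$.

\section{Irreducible weight modules}

Fix a coset $\Lambda$ of $G$ in $\C^n$. Choose $u_0\in\C^n$ with $(u_0|\lambda)\neq0$ for all nonzero $\lambda\in G\cup\Lambda$. Once a nonzero $k\in G$ is given, we put
$$e_j=D(u_0,jk)/(u_0|k),\qquad\text{so that}\quad[e_i,e_j]=(j-i)e_{i+j}.$$
Let $V$ be a weight $\g$-module with weights in $\Lambda$. A nonzero vector \emph{of nonzero weight} is called \emph{$k$-singular} if, for some $N\in\N$, it is killed by $\g_{jNk}$ for all $j\in\N$. If there is such a vector, we call $k$ a \emph{singular direction} of $V$. These notions do not change when $k$ is replaced by a positive multiple.

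\begin{lemma}\label{sum}
Let $v\ne0$ have nonzero weight and be killed by $\g_{a_1},\dots,\g_{a_r}$, where the $a_i$ are not all equal. Put $k=a_1+\dots+a_r$. Then $k\ne0$ and $\g_{jk}v=0$ for all $j\in\N$.
\end{lemma}

\begin{proof}
Note that $\g_0v\neq0$. Since the list may be repeated $j$ times, it suffices to prove $\g_kv=0$. We use \eqref{gen} and induction on $r$, the case $r=2$ being clear. Say $a_1\ne a_2$. We may pass to the list $a_1+a_2,a_3,\dots,a_r$, unless its terms are all equal. In that case $a_3\ne a_1$, and we pass to $a_1+a_3,a_2,a_4,\dots,a_r$, whose first two terms differ by $2a_1\ne0$.
\end{proof}

\begin{lemma}\label{key}
Suppose that $V$ is generated by $k$-singular vectors. Then
$$V_\lambda=e_1V_{\lambda-k}+e_2e_{-1}V_{\lambda-k}\quad\text{for all }\lambda\in\Lambda\setminus\{0\}.$$
In particular, $\dim V_\lambda\le2\dim V_{\lambda-k}$.
\end{lemma}

\begin{proof}
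Let $\varphi\in V_\lambda^*$ vanish on the right-hand side, and let $h\neq0$ be the eigenvalue of $e_0$ at the weight $\lambda$. For $i\in\Z_+$ and $x\in V_{\lambda+ik}$, put $\varphi_i(x)=\varphi(e_{-1}^ix)/i!$. We have
\begin{align*}
e_{-1}^{i+1}e_1&=e_1e_{-1}^{i+1}+(i+1)(2e_0+i)e_{-1}^i,\\
e_{-1}^{i+2}e_2&=e_2e_{-1}^{i+2}+3(i+2)e_1e_{-1}^{i+1}+(i+2)(i+1)(3e_0+i)e_{-1}^i .
\end{align*}
Hence, for $j=1,2$,
\begin{equation}\label{dens}
\varphi_{i+j}(e_jx)=\big(i+(j+1)h\big)\varphi_i(x).
\end{equation}
The operators $s^i\mapsto(i+(j+1)h)s^{i+j}$ on $\C[s]$ satisfy the same commutation relations as the $e_j$. So \eqref{dens} holds for all $j\in\N$.

Let $v\in V_\nu$ be killed by $e_j$ for all $j\in N\N$, and let $e_0v=\theta v$ with $\theta\ne0$. Fix $r\in\N$. Let $Q_i$ be the component of degree $\lambda-\nu+ik$ in $\g^{\otimes r}$, and put $Q=\bigoplus_{i\ge0}Q_i$. Define $\Phi\in Q^*$ by
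$$\Phi(x_1\otimes\dots\otimes x_r)=\varphi_i(x_1\cdots x_rv)\quad\text{on }Q_i.$$
It is enough to show that $\Phi(Q_0)=0$ for all $v$ and $r$, since then $\varphi=0$.

Consider the operators $\varepsilon_j=\ad e_j-\ad e_0-\theta-jh$ on $Q$, for $j\in\Z_+$. As $\ad e_0+\theta$ acts on $Q_i$ by $h+i$, formula \eqref{dens} gives
\begin{equation}\label{inv}
\Phi\circ\varepsilon_j=0\quad\text{for }j\in N\N,\qquad\text{whereas}\quad\varepsilon_0=-\theta.
\end{equation}
Let $z$ be multiplication by $t^k$ on $\g$. On $\g$ we have $\ad e_j=(\ad e_0-j\eta)z^j$, where $\eta D(u,a)=D(u,a)+\frac{(u|k)}{(u_0|k)}D(u_0,a)$. Let $z_l$ be $z$ acting in the $l$-th slot of $\g^{\otimes r}$, and put $z_0=1$. Then
$$\varepsilon_j=\sum_{l=0}^r(A_l+jB_l)z_l^j,$$
with operators $A_l,B_l$ that do not depend on $j$. Write
$$\prod_{l=0}^r(s^N-z_l^N)^2=\sum_jq_js^j,\qquad q_j\in\C[z_1,\dots,z_r].$$
Every $z_l$ is a double root of this polynomial, so $\sum_j\varepsilon_jq_j=0$. The $q_j$ preserve $Q$ and vanish unless $N$ divides $j$. Thus \eqref{inv} gives $\theta\,\Phi\circ q_0=0$. Now $q_0=(z_1\cdots z_r)^{2N}$ maps $Q_0$ onto $Q_j$ for $j=2Nr$, so $\Phi(Q_j)=0$. For $y\in Q_0$ we conclude from \eqref{dens} that
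$$0=\Phi\big((\ad e_j)y\big)=(j+1)h\,\Phi(y).\qedhere$$
\end{proof}

From now on $V$ is irreducible. Put
$$F=\{\lambda\in\Lambda:\dim V_\lambda<\infty\},\qquad H=\{\lambda\in\Lambda:V_\lambda=0\}.$$
We will use three simple remarks.
\begin{enumerate}[(a)]
\item If $S\subset F$ is finite and $\dim V_\nu>n\sum_{\lambda\in S}\dim V_\lambda$, then some nonzero vector of $V_\nu$ is killed by $\g_{\lambda-\nu}$ for all $\lambda\in S$.
\item We have $\Lambda\cap\conv F\subset F\cup\{0\}$ and $\Lambda\cap\conv H\subset H\cup\{0\}$.
\item If $\dim V_\lambda$ is bounded for $\lambda\ne0$, then $V$ is bounded.
\end{enumerate}
Remark (a) is a dimension count. Remark (b) is the convexity argument of \cite{MZ2}. A point $\nu\in\Lambda\cap\conv S$ outside $S$ gives a nontrivial relation $\sum n_\lambda(\lambda-\nu)=0$ with $n_\lambda\in\Z_+$, and we apply (a) and Lemma \ref{sum}. For (c) we may assume that $m\ge1$ and that $V$ is nontrivial. Then $V_0$ embeds in a finite sum of other weight spaces, because the $\g_{\pm b_i}$ and $\g_{\pm2b_i}$ generate $\g$.

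We first consider modules that have a singular direction.

\begin{proposition}\label{sing}
If $F\ne\emptyset$ and $V$ has a singular direction, then $V$ is bounded or cut.
\end{proposition}

\begin{proof}
Assume that $V$ is unbounded, and fix $\mu\in F$.

\medskip
{\bf Claim 1.} $F$ contains a translate of $\{0,b_1,\dots,b_m\}$.

Let $E$ be the real span of the singular directions. By Lemma \ref{key}, $\mu+\Z_+k\subset F\cup\{0\}$ for every singular direction $k$. If $E=\R G$, then $\conv F$ contains a translate of an open cone, and (b) gives the claim. Otherwise choose a singular direction $k$ with $\mu+k\in F$. If $\nu\notin F\cup\{0\}$, then $2(\mu-\nu)+k$ is a singular direction by (a) and Lemma \ref{sum}, so $\nu\in\mu+E$. The claim follows again.

\medskip
Let $C$ be the closure of $\conv H$ in the real affine space $\mu+\R G$.

\medskip
{\bf Claim 2.} $C$ is nonempty, and its recession cone $C_\infty$ has interior points.

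By Claim 1, (a) and (c), some $v\neq0$ of nonzero weight is killed by $\g_{a_0},\dots,\g_{a_m}$, where the $a_i$ are distinct and generate the group $G$. Let $k=\sum n_ia_i$ with all $n_i\in\N$. By Lemma \ref{sum}, $k$ is a singular direction, and for each $b\in G$ we have $\g_{jk+b}v=0$ for large $j$. Since $V=U(\g)v$, every vector is killed by $\g_{jk}$ for large $j$. So $\g_{jk}$ and $\g_{2jk}$ kill the finite-dimensional space $V_\mu$ for large $j$. Apply Lemma \ref{key} to the direction $jk$, using $e_2e_{-1}=e_{-1}e_2-3e_1$. We get $V_{\mu+jk}=0$ for large $j$. Thus $k\in C_\infty$, and these $k$ span $\R G$.

\medskip
Now let $k$ be any nonzero element of $G$. By Claim 2 and (b), there is $\lambda$ with $\lambda,\lambda+k\in H$. If $\lambda-\N k\subset H\cup\{0\}$, then $-k\in C_\infty$. Otherwise some $\lambda-jk\neq0$ with $j\in\N$ is a weight, and its weight space is killed by $\g_{jk}$ and $\g_{(j+1)k}$. Then $k$ is a singular direction, so $\lambda+\N k\subset H\cup\{0\}$ by Lemma \ref{key}, and $k\in C_\infty$. As $C_\infty$ is a closed cone, we obtain $C_\infty\cup(-C_\infty)=\R G$.

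By (b), $C$ is not the whole space. So $C_\infty$ is a closed half-space, and therefore $C=\{\ell\ge0\}$ for a nonconstant affine function $\ell$. All points of $\Lambda$ with $\ell<0$ are weights, and by (b) no nonzero point with $\ell>0$ is a weight. Suppose that $0$ is a weight and $\ell(0)>0$. Let $\ell_0$ be the linear part of $\ell$ on $G$. Then $V_0$ is killed by all $\g_a$ with $\ell_0(a)\ge0$, so $V\cong L(\ker\ell_0,\succ,V_0)$ is trivial. This contradiction shows that $V$ is cut.
\end{proof}

\begin{proposition}\label{nosing}
If $F\ne\emptyset$ and $V$ has no singular direction, then $V$ is bounded.
\end{proposition}

\begin{proof}
We may assume that $m\ge1$. If $F$ has two points, then $V$ is bounded by (a), (c) and Lemma \ref{sum}. So we suppose that $F=\{\mu\}$ and look for a contradiction.

\medskip
{\bf Claim 1.} Let $0\ne\nu\in\Lambda$ and $a\ne b$. No nonzero vector of $V_\nu$ is killed by both $\g_a$ and $\g_b$, and
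\begin{equation}\label{onto}
V_\nu=\g_aV_{\nu-a}+\g_bV_{\nu-b}.
\end{equation}

By Lemma \ref{sum}, it suffices to show that $V^\vee=\bigoplus_\lambda V_\lambda^*$ has no singular direction. Suppose that $V'\subset V^\vee$ is generated by a $k$-singular vector. Passing to a multiple of $k$, we may assume that $k\ne\mu$. By Lemma \ref{key}, $V'_{k-\mu}$ is finite-dimensional. But $V'$ separates the points of the irreducible module $V$. So $\mu-k\in F$, which is false.

\medskip
Fix a nonzero $k\in G$. Let $\mathfrak c$ be the span of the $D(f,jk)$ with $(f|k)=0$ and $j\in\Z$. It is an abelian ideal of $\W_{\Z k}$. Consider the $\W_{\Z k}$-modules
$$R=\bigoplus_{j\in\Z}V_{\mu+jk},\qquad R'=\{x\in R:\mathfrak cx=0\}.$$

{\bf Claim 2.} If $\mu+k\ne0$, then $R'\cap V_{\mu+k}$ has finite codimension in $V_{\mu+k}$.

Let $\mathfrak c_+$ and $\mathfrak c_-$ be the parts of $\mathfrak c$ with $j>0$ and $j<0$. For $(f|k)=0$ we have $[e_i,D(f,jk)]=jD(f,(i+j)k)$. So a vector killed by $\g_{\pm k}$ is killed by $\mathfrak c_\pm$. The kernel $S$ of $\g_k$ in $V_{\mu-k}$ has finite codimension. It is killed by $\mathfrak c_+$, and so is $\g_{2k}S$, since $[\g_{2k},\mathfrak c_+]\subset\mathfrak c_+$. By \eqref{onto} with $a=k$ and $b=2k$, the space $\g_{2k}S$ has finite codimension in $V_{\mu+k}$. So does the kernel of $\g_{-k}$. Their intersection is killed by $\mathfrak c_\pm$, and also by $D(f,0)=[e_{-1},D(f,k)]$. This proves the claim.

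\medskip
{\bf Case 1.} $m=1$.

Take a generator $k$ of $G$ with $\mu+k\neq0$. Then $R=V$ and $R'\neq0$, so $\mathfrak cV=0$. Thus $V$ is an irreducible weight module over $\g/\mathfrak c\cong\W_1$ with exactly one finite-dimensional weight space in its coset. This contradicts \cite{MZ1}.

\medskip
{\bf Case 2.} $m\ge2$.

By Claim 2, $(f|\mu)=0$ whenever $(f|k)=0$ and $\mu+k\ne0$. Using two independent vectors $k$, we get $\mu=0$.

Now let $k$ be one of $b_1,\dots,b_m$. The module $R/R'$ is finite-dimensional at the weights $0$ and $k$. By \eqref{onto}, $V_{jk}=\g_{jk}V_0+\g_{(j-1)k}V_k$ for $j\neq0$, so $R/R'$ is bounded. By Corollary \ref{bounded} it has finite length, with factors of tensor type. For $(f|k)=0$, the element $D(f,jk)$ acts on a $\W_{\Z k}$-module $T(P,Y)$ as $t^{jk}\partial_f$, and $\partial_fR=0$. So $\mathfrak c$ kills each factor. Therefore
\begin{equation}\label{nil}
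\mathfrak c^KR=0
\end{equation}
for some $K\in\N$. We take the same $K$ for all the $b_i$. Put
$$p=b_1+\dots+b_m,\qquad B=\{0,-p\}+\Z k,\qquad N=8K+16,$$
and let $\delta=t^k\otimes1-1\otimes t^k$.

\medskip
{\bf Claim 3.} If $a,b,a+b\notin B$, then $\pi(\delta^N(\g_a\otimes\g_b))V_p=0$.

Put $(a_1,a_2,a_3,a_4)=(-p-a-b,\,a,\,b,\,p)$. The sum of the $a_i$ is $0$, and no nonempty proper subsum lies in $\Z k$. Choose $f$ such that $(f|\cdot)$ has kernel $\Z k$ on $G$. Put $\gamma_i=(f|a_i)$ and $J_j=D(f,jk)$. Writing $\g_{[c]}=\bigoplus_j\g_{c+jk}$, we consider the product map
$$\Psi:Q=\g_{[a_1]}\otimes\g_{[a_2]}\otimes\g_{[a_3]}\otimes\g_{[a_4]}\longrightarrow\End R.$$
Let $z_i$ be multiplication by $t^k$ in the $i$-th slot. Let $\eta_i$ be the map $D(v,c)\mapsto(v|k)D(f,c)$ in that slot. These operators generate a commutative algebra $\mathcal O$ acting on $Q$, with $\eta_i^2=0$, and
$$\ad J_j=\sum_{i=1}^4z_i^j(\gamma_i-j\eta_i).$$
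Let $\mathfrak a\subset\mathcal O$ be the ideal generated by $\ad J_1,\ad J_2,\ad J_3$. Since $\Psi$ commutes with $\ad J_j$, \eqref{nil} gives $\Psi(\mathfrak a^{2K}Q)=0$.

Put $s_j=\sum_i\gamma_iz_i^j$, viewed for the moment as a polynomial; note that $s_0=0$. At a common zero of $s_1,s_2,s_3$ in $\C^4$, group the indices according to the value of $z_i$. By the Vandermonde determinant, the $\gamma_i$ in each group add up to zero. So there is only one group. The ideal $(s_1,s_2,s_3)$ is also generated by the forms $\sum_i\gamma_i(z_i-z_4)^j$, $j=1,2,3$, in the three differences $z_i-z_4$. These forms have no nontrivial common zero. Hence they are a regular sequence, and the quotient has Hilbert series $(1+q)(1+q+q^2)$. It follows that $(z_2-z_3)^4\in(s_1,s_2,s_3)$.

Thus $(z_2-z_3)^4\in\mathfrak a+(\eta_1,\dots,\eta_4)$ in $\mathcal O$. Since $(\eta_1,\dots,\eta_4)^5=0$, we get $(z_2-z_3)^N\in\mathfrak a^{2K}$. Consequently
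$$\g_{[-p-a-b]}\;\pi\big(\delta^N(\g_a\otimes\g_b)\big)\;\g_{[p]}R=0.$$
By \eqref{onto} we have $V_p\subset\g_{[p]}R$. Since $p+a+b\notin\Z k$, the first part of Claim 1 allows us to drop the left-hand factor. This proves Claim 3.

\medskip
By Lemma \ref{four}(ii), $\pi(\delta^{4N}(\g\otimes\g))$ kills $V_p$ for each $k=b_1,\dots,b_m$. The corresponding elements $\delta$ generate $I$. So $\Omega_{4Nm}$ kills $V_p\neq0$, and hence it kills $V$. By Proposition \ref{poly}, $V$ is of tensor type. This contradicts $F=\{\mu\}$.
\end{proof}

Combining Propositions \ref{sing} and \ref{nosing} with Corollary \ref{bounded}, we obtain the following.

\begin{theorem}\label{support}
Let $V$ be a nontrivial irreducible weight $\W_G$-module with weights in $\Lambda$. Then exactly one of the following holds:
\begin{enumerate}[\rm(i)]
\item $\dim V_\lambda=\infty$ for all $\lambda\in\Lambda$;
\item $V$ is of tensor type;
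\item $V$ is cut.
\end{enumerate}
In particular, every nontrivial irreducible weight $\W_n$-module is dense, punctured or cut, and every irreducible mixed $\W_n$-module is cut.
\end{theorem}

To study the cut modules we need one more lemma.

\begin{lemma}\label{growth}
For every $\kappa\in\Z_+$ there is $j_\kappa\in\N$, independent of $V$, $k$ and $\lambda$, with the following property. Let $\lambda\neq0$ be a weight of $V$ such that $\lambda+\N k$ contains no weight. Then $\dim V_{\lambda-ik}>\kappa$ for some $0\le i\le j_\kappa$ with $\lambda-ik\ne0$.
\end{lemma}

\begin{proof}
Let $L(h)$ be the irreducible $\W_1$-module of highest weight $h$. Let $Z_j$ be the set of $h\in\C$ such that $\dim L(h)_{h-i}>\kappa$ for at most one $i\le j$. These dimensions are ranks of Shapovalov matrices, whose entries are polynomials in $h$. So the $Z_j$ form a decreasing chain of Zariski closed sets. For $h\ne0$ the module $L(h)$ is not of tensor type, so it is unbounded. Hence $Z_j\subset\{0\}$ for some $j=j_\kappa$. It remains to note that a nonzero vector of $V_\lambda$ generates, under the $e_i$, a highest weight module with $h\ne0$.
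\end{proof}

\begin{theorem}\label{weight}
Let $V$ be an irreducible weight $\W_G$-module with $0<\dim V_\mu<\infty$ for some $\mu$. Then $V\cong L(\Gamma,\succ,X)$, where $X$ is a weight $\W_\Gamma$-module of tensor type.
\end{theorem}

\begin{proof}
We use induction on $m$. If $V$ is of tensor type, take $\Gamma=G$. Otherwise, by Theorem \ref{support}, there is an affine function $\ell$ on $\Lambda$, with linear part $\ell_0\neq0$, such that the set of weights lies between $\{\ell<0\}$ and $\{\ell\le0\}$. Every $k$ with $\ell_0(k)>0$ is then a singular direction. Put $\kappa=2\dim V_\mu$. Lemma \ref{key} gives
\begin{equation}\label{above}
\dim V_\lambda\le\kappa\quad\text{whenever }\lambda\ne0\text{ and }\ell(\lambda)>\ell(\mu).
\end{equation}

We claim that $\ell$ attains a maximum on the set of weights. This is clear if $\ell_0(G)$ is discrete or $\ell(\mu)=0$. In the remaining case, choose $\nu\ne0$ with $\ell(\mu)<\ell(\nu)<0$. Infinitely many $k\in G$ satisfy $0<j_\kappa\ell_0(k)<\ell(\nu)-\ell(\mu)$, and we take one with $\nu\notin\Z k$. Lemma \ref{growth}, applied to the last weight on the ray $\nu+\Z_+k$, contradicts \eqref{above}. So that case does not occur.

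Let $X'$ be the sum of the weight spaces on which $\ell$ is maximal, and put $G'=\ker\ell_0$. Then $X'$ is an irreducible $\W_{G'}$-module and $V\cong L(G',\succ,X')$, for the order given by $\ell_0$. Since $V$ is nontrivial, $X'$ has a nonzero weight. Either $V_\mu\subset X'$, or \eqref{above} applies to that weight. In both cases $X'$ has a nonzero finite-dimensional weight space, so $X'\cong L(\Gamma,\succ',X)$ by induction. Order $G/\Gamma$ first by $\ell_0$ and then by $\succ'$. The corresponding $\mathfrak n_+$ kills $X$, and the theorem follows.
\end{proof}

\begin{proposition}\label{infinite}
Let $V=L(\Gamma,\succ,X)$, where $X$ is a weight module with a weight $\lambda\ne0$, and let $b\succ0$. If infinitely many elements of $G/\Gamma$ lie between $0$ and $b$, then $\dim V_{\lambda-b}=\infty$.
\end{proposition}

\begin{proof}
Suppose that $\kappa=2\dim V_{\lambda-b}$ is finite. Every $k\succ0$ is a singular direction. So Lemma \ref{key} gives $\dim V_{\lambda-a}\le\kappa$ whenever $a\prec b$ and $\lambda-a\neq0$. Choose $j_\kappa+2$ elements between $0$ and $b$, and let $k\in G$ represent the smallest gap between them. Then $k\succ0$ and $j_\kappa k\prec b$, which contradicts Lemma \ref{growth}.
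\end{proof}

\noindent{\bf Remark.} Let $G=\Z^n$, and let $X$ be a nontrivial weight module of tensor type. If $\Z^n/\Gamma$ has rank at most $1$, then all weight spaces of $L(\Gamma,\succ,X)$ are finite-dimensional \cite{BZ}; these are the modules of \cite{BF}. If the rank is at least $2$, there is an element $b$ as in Proposition \ref{infinite}. So the irreducible mixed modules with a nonzero finite-dimensional weight space are exactly the $L(\Gamma,\succ,X)$ with $X$ as above and $\operatorname{rank}\Gamma\le n-2$.

\section{Irreducible non-weight modules}

Let $M$ be an irreducible non-weight $\W_n$-module, with $\Sigma\ne0$ and $\xi$ as in Lemma \ref{mult}. We will use the weighting functor of Nilsson \cite{N}, which was applied to $\W_n$ in \cite{GLLZ}. Here we take it at the generic point of $\xi$.

Let $\F$ be an algebraic closure of $\C(\xi)$, and let $\lambda\in\F^n$ be the generic point of $\xi$. For $a\in\Z^n$ put $\tM_a=\F\otimes_{U(\h)}M$, where $U(\h)$ maps to $\F$ by evaluation at $\lambda+a$. The maps
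$$D(u,b):\tM_a\to\tM_{a+b},\qquad 1\otimes x\mapsto1\otimes D(u,b)x,$$
make $\tM=\bigoplus_a\tM_a$ a weight module over $\F\otimes\W_n$. It has the following properties.
\begin{enumerate}[(W1)]
\item $\tM_a$ has weight $\lambda+a\neq0$, and $\dim_\F\tM_a$ is the rank of $M_{\xi+a}$.
\item If $M_{\xi+b}\ne0$, then $\tM$ is generated by the spaces $\tM_{b+\sigma}$, $\sigma\in\Sigma$.
\end{enumerate}
Indeed, only the summand $M_{\xi+a}$ contributes to $\tM_a$, which gives (W1). The irreducibility of $M$ gives $M_{\xi+a}=\sum_\sigma U(\W_n)_{a-b-\sigma}M_{\xi+b}$, and (W2) follows. Since $\F\cong\C$ as an abstract field, all results of Sections 2 and 3 hold over $\F$.

\begin{proposition}\label{nonweight}
If $M$ has a finite nonzero multiplicity, then $M\cong L(\Gamma,\succ,X)$ with $X$ of tensor type.
\end{proposition}

\begin{proof}
We may assume that $M_\xi$ has finite nonzero rank. Then $\bigoplus_{\sigma\in\Sigma}\tM_\sigma$ is a bounded module over $\F\otimes\W_\Sigma$, so it has finite length. By (W2), $\tM$ is finitely generated. Hence it has an irreducible quotient $V$, and $\bigoplus_\sigma V_{\lambda+\sigma}\neq0$. This sum is bounded and has no zero weight. So Corollary \ref{bounded} gives $0<\dim V_{\lambda+\sigma}<\infty$ for all $\sigma\in\Sigma$.

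By Theorem \ref{weight}, $V\cong L(\Gamma,\succ,X')$ with $X'$ of tensor type. Let $\lambda+c$ be a weight of $X'$. If some $k\in\Sigma$ satisfied $k\succ0$, we would have $jk\prec c$ for all $j\in\N$. Then $\dim V_\lambda=\infty$ by Proposition \ref{infinite}, which is false. Therefore $\Sigma\subset\Gamma$.

If $M_{\xi+b}\ne0$, then $V_{\lambda+b+\sigma}\ne0$ for some $\sigma\in\Sigma$ by (W2), and so $b\preceq c$. Thus $X=\sum_{a\in c+\Gamma}M_{\xi+a}$ is a nonzero $\Gamma^\perp$-eigenspace killed by $\mathfrak n_+$. Hence $X$ is irreducible and $M\cong L(\Gamma,\succ,X)$.

Let $\Omega_3$ be formed for $\W_\Gamma$, and suppose that $\Omega_3X=X$. As $\Omega_3$ is graded, the same equality holds for $\bigoplus_{a\in c+\Gamma}\tM_a$, and hence for its quotient $X'$. But $\Omega_3X'=0$. So $\Omega_3X=0$.

Finally, $X$ has a finite multiplicity. This is clear if $c\in\Gamma$. Otherwise $c\succ0$, and $\tM$ is generated by the spaces $\tM_{c+\sigma}$, whose nonzero vectors are $c$-singular. Then Lemma \ref{key} gives $\dim\tM_c\le2\dim\tM_0<\infty$. By Proposition \ref{poly}, $X$ is of tensor type.
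\end{proof}

\begin{proposition}\label{zero}
If some multiplicity of $M$ is zero, then $M$ is cut.
\end{proposition}

\begin{proof}
Put $H=\{a\in\Z^n:M_{\xi+a}=0\}$ and $C=\{k\in\Z^n:H+k\subset H\}$. Then $C$ is a proper submonoid of $\Z^n$. Let $a\in H$, $b\notin H$ and $k=a-b$. The generating spaces in (W2) are killed by $\g_{k\pm\sigma}$ for $0\ne\sigma\in\Sigma$. So their nonzero vectors are $k$-singular by Lemma \ref{sum}, and $k\in C$ by Lemma \ref{key}. It follows that $C\cup(-C)=\Z^n$.

Thus $C$ defines a total order on the nonzero group $\Z^n/(C\cap-C)$. The quotient of this group by its largest proper convex subgroup is archimedean. So there is a nonzero homomorphism $\ell_0:\Z^n\to\R$ which is non-negative on $C$. In particular $\ell_0(b)\le\ell_0(a)$ for all $a\in H$ and $b\notin H$. Hence $M$ is cut.
\end{proof}

We can now state our results for arbitrary irreducible modules.

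\begin{theorem}\label{main}
Let $n\ge1$, and let $M$ be a nontrivial irreducible $\W_n$-module.
\begin{enumerate}[\rm(i)]
\item $M$ has a finite nonzero multiplicity if and only if $M\cong L(\Gamma,\succ,X)$ for a subgroup $\Gamma\subset\Z^n$, a total order $\succ$ on $\Z^n/\Gamma$ and a nontrivial $\W_\Gamma$-module $X$ of tensor type.
\item In {\rm(i)}, the subgroup $\Gamma$, the order $\succ$ and the isomorphism class of $X$ are determined by $M$.
\item Exactly one of the following holds: all multiplicities of $M$ are infinite; $M$ is of tensor type; $M$ is cut.
\end{enumerate}
\end{theorem}

\begin{proof}
The multiplicities of $X$ occur among those of $L(\Gamma,\succ,X)$. So (i) follows from Theorem \ref{weight} and Proposition \ref{nonweight}. If $\Gamma\ne\Z^n$, then $L(\Gamma,\succ,X)$ has a zero multiplicity. So (iii) follows from (i), Theorem \ref{support} and Proposition \ref{zero}.

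For (ii), choose $\xi\ne\{0\}$ with $X_\xi\ne0$, and put $S=\{a\in\Z^n:M_{\xi+a}\ne0\}$. Then $0\in S\subset\{a\preceq0\}$, and $S$ misses at most one element of $\Gamma$. It also contains every $a\prec0$. This follows from Lemma \ref{key} with $k=-a$, applied to $M$ in the weight case and to $\tM$ otherwise. Hence $a\preceq0$ if and only if, for every $s\in S$, we have $s+ja\in S$ for all large $j$. This condition does not depend on the choice of $\xi$. So $M$ determines $\Gamma$ and $\succ$, and $X$ is the top eigenspace of $\Gamma^\perp$.
\end{proof}

When $\Sigma=\Z^n$ we must have $\Gamma=\Z^n$. This removes the finite generation hypothesis from the classification in \cite{GLLZ}.

\begin{corollary}
The irreducible $\W_n$-modules that are torsion-free of finite rank over $U(\h)$ are the modules {\rm(T2)} and {\rm(T3)}, where $P$ is an irreducible module over the Weyl algebra $\K_{\Z^n}$ that is torsion-free of finite rank over $U(\h)$.
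\end{corollary}

\noindent{\bf Example 1.} Let $\Gamma=\Z^n$, and let $Y$ be the one-dimensional module on which $E(a,u)$ acts by $\beta(u|a)$, where $\beta\in\C$. Then $T(P,Y)$ is the twisted module $P_\beta$ of \cite{TZ1}. The modules $\Omega_\beta(\lambda_1,\dots,\lambda_n)$ of that paper have $\Sigma=\Z^n$ and multiplicity $1$.

\medskip
\noindent{\bf Example 2.} Let $n=2$ and $\Gamma=0$, with the lexicographic order, and let $X$ be one-dimensional of weight $\lambda\neq0$. In $L(0,\succ,X)$ the weights $\lambda-(0,j)$, $j\in\Z_+$, have finite multiplicity by the PBW theorem. By Proposition \ref{infinite}, all weights $\lambda-(i,j)$ with $i>0$ have infinite multiplicity.

\medskip
\noindent{\bf Example 3.} Let $n=2$ and $\Gamma=\Z\times0$. Let $P=\C[x]$, where $t_1$ acts by $p(x)\mapsto p(x-1)$, $\partial_{(1,0)}$ acts by $x$, and $\partial_{(0,1)}$ acts by a nonzero scalar. For any one-dimensional $Y$, the module $L(\Gamma,\succ,T(P,Y))$ has a multiplicity equal to $1$. It is neither a weight module nor torsion-free over $U(\h)$.

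\medskip
The modules in Examples 2 and 3 lie outside the classifications of \cite{BF} and \cite{GLLZ}. The irreducible modules not listed in Theorem \ref{main}(i) are the trivial module and those whose nonzero multiplicities are all infinite. We do not classify the latter. For $n\ge2$, every infinite-dimensional irreducible $\mathfrak{sl}_n(\C)$-module gives rise to one of them \cite{LZ}.

\begin{thebibliography}{GLLZ}

\bibitem[B]{B} Y. Billig, Jet modules, Canad. J. Math. 59 (2007), 712--729.

\bibitem[BF]{BF} Y. Billig, V. Futorny, Classification of irreducible representations of Lie algebra of vector fields on a torus, J. Reine Angew. Math. 720 (2016), 199--216; arXiv:1304.5458.

\bibitem[BZ]{BZ} Y. Billig, K. Zhao, Weight modules over exp-polynomial Lie algebras, J. Pure Appl. Algebra 191 (2004), 23--42.

\bibitem[E]{E} S. Eswara Rao, Partial classification of modules for Lie algebra of diffeomorphisms of $d$-dimensional torus, J. Math. Phys. 45 (2004), 3322--3333.

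\bibitem[GLLZ]{GLLZ} X. Guo, G. Liu, R. Lu, K. Zhao, Simple Witt modules that are finitely generated over the Cartan subalgebra, Mosc. Math. J. 20 (2020), 43--65; arXiv:1705.03393.

\bibitem[HWZ]{HWZ} J. Hu, X. Wang, K. Zhao, Verma modules over generalized Virasoro algebras $\mathrm{Vir}[G]$, J. Pure Appl. Algebra 177 (2003), 61--69.

\bibitem[LLZ]{LLZ} G. Liu, R. Lu, K. Zhao, Irreducible Witt modules from Weyl modules and $\gl_n$-modules, J. Algebra 511 (2018), 164--181.

\bibitem[LZ]{LZ} G. Liu, K. Zhao, Irreducible weight modules over Witt algebras with infinite dimensional weight spaces, arXiv:1407.3470.

\bibitem[MP]{MP} C. Martin, A. Piard, Indecomposable modules over the Virasoro Lie algebra and a conjecture of V. Kac, Comm. Math. Phys. 137 (1991), 109--132.

\bibitem[M]{M} O. Mathieu, Classification of Harish-Chandra modules over the Virasoro Lie algebra, Invent. Math. 107 (1992), 225--234.

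\bibitem[MZ1]{MZ1} V. Mazorchuk, K. Zhao, Classification of simple weight Virasoro modules with a finite-dimensional weight space, J. Algebra 307 (2007), 209--214.

\bibitem[MZ2]{MZ2} V. Mazorchuk, K. Zhao, Supports of weight modules over Witt algebras, Proc. Roy. Soc. Edinburgh Sect. A 141 (2011), 155--170; arXiv:0906.0947.

\bibitem[N]{N} J. Nilsson, $\mathcal U(\h)$-free modules and coherent families, J. Pure Appl. Algebra 220 (2016), 1475--1488.

\bibitem[Sh]{Sh} G. Shen, Graded modules of graded Lie algebras of Cartan type. I. Mixed products of modules, Sci. Sinica Ser. A 29 (1986), 570--581.

\bibitem[TZ1]{TZ1} H. Tan, K. Zhao, Irreducible modules over Witt algebras $\W_n$ and over $\mathfrak{sl}_{n+1}(\C)$, Algebr. Represent. Theory 21 (2018), 787--806.

\bibitem[TZ2]{TZ2} H. Tan, K. Zhao, $\W_n^+$- and $\W_n$-module structures on $U(\h)$, arXiv:1401.1120.

\end{thebibliography}
\end{document}
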